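\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\vspace{1ex}}
\newcommand{\E}{\mathbb E}
\newcommand{\val}{\mathop{\rm val}}
\newcommand{\st}{{}^{*}\!}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cy}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{que}{Question}

\title{Equations $p(g)u=bv$ over the group ring of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a field and $F$ Thompson's group. Guba proved that the equation $(1-x_0)u=bv$ has a non-zero solution in $K[F]$ for every $b\in K[F]$, and asked whether the same holds for $1-x_1$. By the recent proof that $F$ is non-amenable and a theorem of Kielak, some non-zero elements of $K[F]$ do not have this property.

We answer Guba's question affirmatively and prove a more general theorem. Let $g\in F$, $g\ne1$, have at most two fixed points strictly between the ends of its support. Then $p(g)u=bv$ has a non-zero solution for every non-zero polynomial $p$ and every $b\in K[F]$. This covers all conjugates of non-trivial positive elements of $F$, and all non-zero linear forms in two of the generators $x_i$. The theorem holds in every group of increasing piecewise-linear homeomorphisms of an interval.
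\end{abstract}

\section{Introduction}

We begin with notation and with the earlier results on our equations. Background on $F$ is in~\cite{CFP,Gu23}.

\subsection{Thompson's group and piecewise-linear maps}
\label{pl}

Let $P$ be the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints. It acts on the right, and $a^h$ means $h^{-1}ah$. The {\em support} of $g\in P$ is the set of points moved by $g$. Its infimum and supremum are its {\em ends}. For $G\le P$ and a closed interval $I$, let $G_I$ consist of the elements of $G$ supported in $I$. Since $P$ is orderable, $K[P]$ has no zero divisors for any field $K$.

Thompson's group
$$
F=\langle\,x_0,x_1,\ldots\mid x_jx_i=x_ix_{j+1}\ (i<j)\,\rangle
$$
embeds in $P$ as follows. Identify $[0,1)$ with $[0,\infty)$ by sending $1-2^{-i}$ to $i$ and interpolating linearly. Then $x_i$ fixes $[0,i]$, stretches $[i,i+1]$ linearly onto $[i,i+2]$, and adds $1$ to all larger points. The shift $\phi\colon x_i\mapsto x_{i+1}$ is an isomorphism of $F$ onto $F_{[1/2,1]}$, where we have returned to the coordinates on $[0,1]$. The monoid $M$ generated by the $x_i$ is the monoid of {\em positive} elements.

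\subsection{Ore condition and essential elements}

Let $G\le P$. Call $a\in K[G]$ {\em essential} in $K[G]$ if for every $b\in K[G]$ the equation $au=bv$ has a solution in $K[G]$ with $v\ne0$. Equivalently, $aK[G]$ has non-zero intersection with every non-zero right ideal. The Ore condition says that all non-zero elements are essential.

Tamari~\cite{Ta} derived the Ore condition from amenability by counting dimensions. Kielak, in the appendix to Bartholdi's paper~\cite{Ba}, proved the converse for group rings without zero divisors. This motivated the study of particular equations over $K[F]$ in~\cite{Gu21,Gu22}. The result closest to ours is the following.

\begin{prop}
\label{guba}
{\rm(Guba \cite[Theorem 2]{Gu22})} The element $1-x_0$ is essential in $K[F]$.
\end{prop}

Whether $1-x_1$ is essential was asked in~\cite[Question 1]{Gu22} and again in~\cite[Question 3.20]{Gu23}. We know of no earlier answer.

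In 2026 OpenAI~\cite{OAI} proved that $F$ is non-amenable; Kim and Lodha~\cite{KL} give an exposition. Hence $K[F]$ contains non-zero elements that are not essential, and it remains to decide which elements are. Our proofs do not use non-amenability. Guba's question is answered in Section~\ref{x1}. The main result, Theorem~\ref{main}, is stated in Section~\ref{pg} and proved in Sections~\ref{pg}--\ref{conf}.

\begin{lm}
\label{easy}
{\rm(a)} If $H\le G\le P$ and $a\in K[H]$ is essential in $K[G]$, then it is essential in $K[H]$.

{\rm(b)} Let $a\in K[G]$. If every finite set of conjugates $a^h$ $(h\in G)$ has a non-zero common right multiple in $K[G]$, then $a$ is essential in $K[G]$.
\end{lm}

\prf (a) Let $b\in K[H]$ and $au=bv$ with $v\ne0$. Write $u=\sum u_xx$ and $v=\sum v_xx$, where $u_x,v_x\in K[H]$ and $x$ runs over representatives of the cosets $Hx$. Then $au_x=bv_x$ for all $x$, and some $v_x$ is non-zero.

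(b) Let $v\ne0$ be a right multiple of $a^h$ for every group element $h$ occurring in $b$. Each $hv$ lies in $aK[G]$, and so does $bv$. \eop

\subsection{Distributions and ultrapowers}

A {\em distribution} on a set is a finite family of its elements, called {\em members}, with non-negative real weights of sum $1$. Repetitions and zero weights are allowed. The symbol $\E$ denotes a weighted average. The product $\nu_1\nu_2$ of two distributions on a group has members $v_1v_2$ with the products of the weights.

In Section~\ref{conf} a star denotes the ultrapower with respect to a fixed non-principal ultrafilter on $\mathbb N$. Thus $\st P$ acts on the ordered set $\st[0,1]$. By \L o\'s's theorem, a first-order statement holds in the ultrapower if and only if it holds in almost all coordinates. The word ``finite'' keeps its ordinary meaning, and weights remain ordinary real numbers.

\section{Equations $(1-x_1)u=bv$}
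\label{x1}

Lemma~\ref{easy}(a) has a converse for the subgroups $G_I$.

\begin{thm}
\label{transfer}
Let $G\le P$ and $I=[\alpha,\beta]\subseteq[0,1]$. Every essential element of $K[G_I]$ is essential in $K[G]$.
\end{thm}

\prf Suppose first that $\beta=1$. Let $a$ be essential in $K[G_I]$, and let $h_1,\ldots,h_n\in G$ be numbered so that $\alpha h_1\ge\cdots\ge\alpha h_n$. The rings $R_i=K[G_{[\alpha h_i,1]}]$ form an increasing chain. Conjugation by $h_i$ maps $K[G_I]$ onto $R_i$, so $a^{h_i}$ is essential in $R_i$.

Put $w_0=1$. Given a non-zero $w_{i-1}\in R_i$, choose a non-zero common right multiple $w_i\in R_i$ of $w_{i-1}$ and $a^{h_i}$. Then $w_n$ is a right multiple of every $a^{h_i}$, and Lemma~\ref{easy}(b) applies.

The case $\alpha=0$ is symmetric. In general $G_I=(G_{[\alpha,1]})_{[0,\beta]}$, so we apply the two cases in turn. \eop

Together with Proposition~\ref{guba}, the case $G=F$, $I=[1/2,1]$ answers Guba's question.

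\begin{cy}
If $a$ is essential in $K[F]$, then so is $\phi(a)$. In particular, $(1-x_1)u=bv$ has a non-zero solution in $K[F]$ for every $b\in K[F]$.
\end{cy}

\section{Equations $p(g)u=bv$}
\label{pg}

\begin{thm}
\label{main}
Let $G=F$, or more generally let $G$ be any subgroup of $P$. Suppose that $g\in G$, $g\ne1$, has at most two fixed points strictly between the ends of its support. Then for every field $K$, every non-zero Laurent polynomial $p$ over $K$ and every $b\in K[G]$, the equation
$$
p(g)u=bv
$$
has a solution in $K[G]$ with $v\ne0$.
\end{thm}

We deduce this from a combinatorial statement. A subset of a group is {\em wandering} for $g$ if it meets each coset $\langle g\rangle x$ at most once.

\begin{thm}
\label{cover}
Let the fixed points of $g\in P$ be $0=c_0<c_1<\cdots<c_k=1$, where $k\le3$. Then $P$ is not a union of finitely many sets, each wandering for some conjugate of $g$.
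\end{thm}

Theorem~\ref{cover} is proved in the next two sections. To pass from it to equations, we combine Tamari's dimension count with a marriage argument familiar from paradoxical decompositions~\cite{CGH}. We need M.~Hall's theorem~\cite{Ha}: a family of finite sets has distinct representatives if, for every $n$, any $n$ of its sets together contain at least $n$ elements.
\vspace{1ex}

{\bf Proof of Theorem~\ref{main}.} Let $I$ be the closed interval between the ends of the support of $g$. By Lemma~\ref{easy}(a) and Theorem~\ref{transfer}, it suffices to show that $p(g)$ is essential in $K[P_I]$. After rescaling $I$, we may assume that $G=P$ and that $g$ is as in Theorem~\ref{cover}. Put $R=K[P]$.

Let $d$ be the dimension of $K[\langle g\rangle]/(p(g))$. It is finite, and we may assume $d>0$ and $b\ne0$. The space $R/p(g)R$ is a direct sum of $d$-dimensional spaces, one for each coset $\langle g\rangle x$. Let $T$ be the set of group elements occurring in $b$. For $x\in P$ put
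$$
L(x)=\{(h,i,\langle g\rangle hx)\mid h\in T,\ 1\le i\le d\}.
$$

Suppose that the sets $L(x)$ have distinct representatives. For fixed $h$ and $i$, the elements $x$ whose representative begins with $h,i$ have pairwise distinct cosets $\langle g\rangle hx$. So they form a wandering set for $g^h$. These $d|T|$ sets cover $P$, contrary to Theorem~\ref{cover}.

By Hall's theorem, some finite $S\subset P$ satisfies $|\bigcup_{x\in S}L(x)|<|S|$. Consider the linear map $v\mapsto bv+p(g)R$ on the span of $S$. Its image lies in the sum of the spaces indexed by $\langle g\rangle hx$ with $h\in T$, $x\in S$. This sum has dimension at most $|\bigcup_{x\in S}L(x)|$, so the map has a non-zero kernel. \eop

The description in Section~\ref{pl} shows that a positive element $x_{i_1}\cdots x_{i_n}$ with $n\ge1$ has support $(\min_j i_j,\infty)$ on the half-line. Thus Theorem~\ref{main} applies to it and to its conjugates. Taking common multiples one at a time, we extend~\cite[Corollary 2]{Gu22}, which treats $1-x_0,\ldots,1-x_m$.

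\begin{cy}
\label{sys}
Let $g_1,\ldots,g_n\in F$ be conjugates of non-trivial positive elements, or any other elements allowed in Theorem~\ref{main}. For all non-zero Laurent polynomials $p_i$ and every non-zero $b\in K[F]$, the system
$$
p_1(g_1)u_1=\cdots=p_n(g_n)u_n=bv
$$
has a solution in $K[F]$ with all unknowns non-zero.
\end{cy}

Guba's Problem ${\cal Q}_k$ asks for a non-zero common right multiple of $k+1$ non-zero linear forms in $x_0,x_1,x_2$. He showed that any four such forms have one~\cite[Corollary 1]{Gu22}.

\begin{cy}
Every non-zero form $\alpha x_i+\beta x_j$ $(i<j)$ is essential in $K[F]$. Hence, for every $k$, Problem ${\cal Q}_k$ has a solution whenever at most four of its forms have three non-zero coefficients.
\end{cy}

\prf We have $\alpha x_i+\beta x_j=(\alpha x_ix_j^{-1}+\beta)x_j$, and the support of $x_ix_j^{-1}$ on the half-line is $(i,j+1)$. This gives the first assertion. For the second, apply Corollary~\ref{sys} with $b$ a non-zero common right multiple of the exceptional forms. \eop

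We have not been able to remove the restriction on fixed points. Our proof needs them to be isolated, and the induction in Lemma~\ref{induct} uses $k\le3$. So the following remains open.

\begin{que}
Is $1-g$ essential in $K[F]$ for every $g\in F$, $g\ne1$?
\end{que}

\section{Coverings by wandering sets}
\label{wander}

From now on $g$ and $c_0,\ldots,c_k$ are as in Theorem~\ref{cover}. A covering by wandering sets gives a function with total mass at most $1$ on each coset of $\langle g\rangle$. Finitely many left multiplications find a definite part of this mass from any starting point. We shall show that this part can be almost doubled, which leads to a contradiction.

Let $\Omega\subseteq P$ be infinite. For finite $T\subset\Omega$ put $X(T)=\{x\in P\mid Tx\subset\Omega\}$. If $T$ is the set of members of a distribution $\mu$, we also write $X(\mu)$. The {\em value} of $f\colon\Omega\to[0,1]$ is
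$$
\val(f)=\sup_\mu\ \inf_{x\in X(\mu)}\ \E_{t\sim\mu}f(tx),
$$
where $\mu$ runs over the distributions on $\Omega$. If $\gamma\Omega=\Omega$, call $f$ {\em $\gamma$-thin} when $\sum_{j\in\mathbb Z}f(\gamma^jy)\le1$ for all $y\in\Omega$.

The next lemma is a version of the passage to a minimal invariant convex set in Furstenberg's theory of boundaries; see~\cite{Gl}.

\begin{lm}
\label{aver}
For every $f\colon\Omega\to[0,1]$ there is a positive linear operator $A$ on the bounded functions on $\Omega$, with $A1=1$, such that:

{\rm(a)} $Af\le\val(f)$ everywhere;

{\rm(b)} $A$ commutes with left translation by any $\gamma$ with $\gamma\Omega=\Omega$, and so takes $\gamma$-thin functions to $\gamma$-thin functions;

{\rm(c)} if $T=\{t_1,\ldots,t_n\}\subset\Omega$ and an inequality $\sum_i\lambda_if_i(t_ix)\ge\lambda$ holds for all $x\in X(T)$, then it still holds for all these $x$ when each $f_i$ is replaced by $Af_i$.
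\end{lm}

\prf Let $s=\val(f)$, and let $T\subset\Omega$ be finite and non-empty. Consider the closed convex hull of the vectors $(f(tx))_{t\in T}$, $x\in X(T)$. Every weighted average of the coordinates has minimum at most $s$ on this compact set. By the minimax theorem, the set contains a vector with all coordinates at most $s$. Hence there is a distribution $\nu_T$ on $X(T)$ with
$$
\E_{w\sim\nu_T}f(tw)\le s+1/|T|\qquad(t\in T).
$$
Choose an ultrafilter on the set of all such $T$ that contains $\{T\mid T\supseteq T_0\}$ for every finite $T_0\subset\Omega$. For a bounded function $f'$ put
$$
Af'(y)=\lim_T\ \E_{w\sim\nu_T}f'(yw).
$$
The average is defined as soon as $y\in T$. Properties (a) and (b) follow from this formula. For (c), fix $x\in X(T)$. If $T'\supseteq Tx$, then $xw\in X(T)$ for every member $w$ of $\nu_{T'}$. Average the inequalities at these elements $xw$ and pass to the limit. \eop

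We use the lemma for $\Omega=P$ and for one smaller set. Fix pairwise disjoint dense sets $D_1,\ldots,D_{k-1}\subseteq(0,1)$. Let $\Omega_0$ consist of those $y\in P$ that have all one-sided slopes at $c_0,\ldots,c_k$ equal to $1$ and satisfy $c_ly\in D_l$ for $0<l<k$. Such an element is a translation near each $c_l$, and in particular the identity near $0$ and $1$. Put
\begin{equation}
\label{omega}
\Omega=\bigcup_{j\in\mathbb Z}g^j\Omega_0.
\end{equation}
Thus $y\in g^j\Omega_0$ if and only if $c_ly\in D_l$ for $0<l<k$ and $y$ has the same one-sided slopes as $g^j$ at all $c_l$. The slope of $g$ at $0$ is not $1$, so the slope of $y$ at $0$ determines $j$. For $t\in\Omega$ we write $t=g^{e(t)}\bar t$ with $\bar t\in\Omega_0$.

The following proposition is proved in Section~\ref{conf}.

\begin{prop}
\label{return}
Let $\Omega$ be given by~{\rm(\ref{omega})} and let $\delta\colon\Omega\to[0,1]$. Suppose that for every $\eta>0$ there is a distribution $\mu$ on $\Omega$ with
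\begin{equation}
\label{small}
\E_{t\sim\mu}\delta(tx)\le\eta\qquad\mbox{for all }x\in X(\mu).
\end{equation}
Let $H\subset\Omega_0$ be finite and let $\varepsilon>0$. Then there are arbitrarily large $N$ for which some distribution $\nu$ on $P$, with set of members $S$, satisfies $HS\subset\Omega_0$ and
$$
\E_{v\sim\nu}\ \min_{N\le j\le2N}\delta(g^jhvx)\le\varepsilon\qquad\mbox{for all }h\in H,\ x\in X(HS).
$$
\end{prop}

\begin{lm}
\label{zero}
On the set~{\rm(\ref{omega})}, every $g$-thin function has value $0$.
\end{lm}

\prf For a $g$-thin $f$ and $n\ge0$, put $f^{(n)}(y)=\sum_{|j|\le n}f(g^jy)$. Let $s^*\le1$ be the supremum of $\val(f^{(n)})$ over all such $f$ and $n$. Suppose that $s^*>0$, and choose $f,n$ with $s=\val(f^{(n)})>s^*/2$.

Take the operator $A$ given by Lemma~\ref{aver} for $f^{(n)}$, and replace $f$ by $Af$. The new $f$ is $g$-thin, and $f^{(n)}\le s$. By Lemma~\ref{aver}(c), the function $\delta=s-f^{(n)}$ satisfies the hypothesis of Proposition~\ref{return}.

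Choose $\varepsilon>0$ with $2s-2\varepsilon>s^*$, and let $\mu$ satisfy~(\ref{small}) with $\eta=\varepsilon$. Apply the proposition to the set $H$ of all $\bar t$, where $t$ is a member of $\mu$, taking $N>2n+\max_t|e(t)|$. If $x\in X(HS)$, then $vx\in X(\mu)$ for all $v\in S$. For independent $t\sim\mu$ and $v\sim\nu$ we therefore have
$$
\E\, f^{(n)}(g^{e(t)}\bar tvx)\ge s-\varepsilon,\qquad
\E\max_{N\le j\le2N}f^{(n)}(g^j\bar tvx)\ge s-\varepsilon.
$$
The intervals $[e(t)-n,e(t)+n]$ and $[j-n,j+n]$ are disjoint and lie in $[-2N-n,2N+n]$. Adding the two inequalities gives $\E f^{(2N+n)}(\bar tvx)\ge2s-2\varepsilon$. The distribution of $\bar tv$ thus shows that $\val(f^{(2N+n)})>s^*$, a contradiction. \eop

{\bf Proof of Theorem~\ref{cover}.} Suppose that $P=W_1\cup\cdots\cup W_n$, where $W_i$ is wandering for $g^{h_i}$. Then $h_iW_i$ is wandering for $g$. The average $f$ of the indicator functions of the sets $h_iW_i$ is $g$-thin on $P$. The uniform distribution on $h_1,\ldots,h_n$ shows that its value $s$, computed for $\Omega=P$, is at least $1/n^2$.

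Replace $f$ by $Af$ as in Lemma~\ref{aver}. Now $f$ is $g$-thin, $f\le s$, and some distribution $\mu$ satisfies
$$
\E_{t\sim\mu}(s-f(tx))\le s/8\qquad(x\in P).
$$

Call a member $t$ of $\mu$ {\em good} if $c_lt\in D_l$ for $0<l<k$. We can choose the sets $D_l$ so that the good members have total weight at least $1/4$. This is clear for $k\le2$. For $k=3$, put each of the finitely many points $c_1t$, $c_2t$ into $D_1$ or $D_2$ independently at random. Each member is then good with probability $1/4$, so some outcome works. Extend the two resulting finite sets to disjoint dense sets.

Let $t_1,\ldots,t_r$ be the good members and $\lambda_i$ their weights. Since $s-f\ge0$,
$$
\sum_i\lambda_if(t_ix)\ge s/4-s/8=s/8\qquad(x\in P).
$$

Now let $\Omega$ be the set~(\ref{omega}). Choose $y_i\in\Omega_0$ with $c_ly_i=c_lt_i$ for all $l$. Then $w_i=t_iy_i^{-1}$ fixes every $c_l$. So $g_i=g^{w_i}$ has the same fixed points as $g$, and the same one-sided slopes at them. In particular, $g_i$ defines the same set $\Omega$. The function $f_i(y)=f(w_iy)$ on $\Omega$ is $g_i$-thin, and
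\begin{equation}
\label{pos}
\sum_i\lambda_if_i(y_ix)\ge s/8\qquad\mbox{for all }x\in X(\{y_1,\ldots,y_r\}).
\end{equation}

Lemma~\ref{zero}, applied to $g_1$, gives $\val(f_1)=0$. Apply the operator of Lemma~\ref{aver} for $f_1$ to all the functions $f_i$. This makes $f_1$ zero, keeps each $f_i$ $g_i$-thin, and preserves~(\ref{pos}). Repeat with $f_2,\ldots,f_r$. In the end all the functions are zero, and~(\ref{pos}) fails at $x=1$. \eop

\section{Configurations of segments}
\label{conf}

Here we prove Proposition~\ref{return}. The starting idea, used by Brin and Squier~\cite{BS} and in another form by Guba~\cite[Theorem 3]{Gu22}, is to make elements commute by conjugating their supports apart. When $g$ has interior fixed points, its powers cannot always do this, and we have to follow what happens near those points. The ultrapower lets us choose new powers of $g$ on either side of earlier ones without keeping track of estimates.

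Fix $\delta$ and $\varepsilon$ as in the proposition, and an infinitely large $N\in\st\,\mathbb N$. We use the same letter $\delta$ for its extension to $\st\,\Omega$, and put
$$
\Phi(y)=\min_{N\le j\le2N}\delta(g^jy)\qquad(y\in\st\,\Omega).
$$
Let $Q\le\st P$ consist of the elements equal to the identity on some, possibly infinitesimal, neighbourhoods of $0$ and $1$.

Fix real points $q_i\in(c_{i-1},c_i)$ for $1\le i\le k$. A {\em window} is an interval $\Lambda=[n,n']\subseteq[N,2N]$ of $\st\,\mathbb N$ with $n'-n$ infinitely large. Every window contains two disjoint windows. Let $I_i(\Lambda)$ be the closed interval of $\st[0,1]$ with endpoints $q_ig^n$ and $q_ig^{n'}$. The intervals $I_1(\Lambda),\ldots,I_k(\Lambda)$ are disjoint and go from left to right.

A finite set $S\subset\st P$ is {\em rigid} on a family $\cal B$ of pairwise disjoint intervals if, for $B,B'\in\cal B$ and $v,v'\in S$,
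$$
Bv\cap B'v'\ne\emptyset\quad\Longrightarrow\quad B=B'\ \mbox{ and }\ v|_B=v'|_B.
$$
Then $S$ is also rigid on any family of pairwise disjoint subintervals of intervals from $\cal B$.

A {\em configuration} is a pair $(H,\Lambda)$, where $\Lambda$ is a window and $H\subset Q$ is a finite set rigid on $\{I_1(\Lambda),\ldots,I_k(\Lambda)\}$. The interval $I_i(\Lambda)h$ is the {\em $i$-segment} of $h\in H$. Two segments either are disjoint, or coincide and have the same index $i$. The maximal intervals of $\st[0,1]$ that miss all segments are the {\em gaps}. The gaps containing $0$ and $1$ are {\em outer}.

A distribution $\nu$ on $Q$, with set of members $S$, {\em solves} $(H,\Lambda)$ if
\begin{itemize}
\item[(S1)] $S$ is rigid on the family of gaps and fixes the outer gaps pointwise;
\item[(S2)] $\E_{v\sim\nu}\Phi(hvx)\le\varepsilon$ for every $h\in H$ and every $x\in\st P$ with $HSx\subset\st\,\Omega$.
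\end{itemize}
If $H$ is empty, the distribution with the single member $1$ is a solution.

\begin{lm}
\label{base}
A configuration with exactly one $i$-segment for each $i$ is solvable.
\end{lm}

\prf Let $H=\{h_1,\ldots,h_m\}$. By rigidity these elements agree on each $I_i(\Lambda)$. Let $B_0,\ldots,B_k$ be the gaps from left to right. Choose $j\in\Lambda$ infinitely far from both ends of $\Lambda$, and put $\theta=g^jh_1$.

The endpoints of $I_i(\Lambda)g^{-j}$ are infinitely close to $c_{i-1}$ and $c_i$. Hence $U_l=B_l\theta^{-1}$ is an infinitesimal neighbourhood of $c_l$. The element $\beta_r=g^jh_r\theta^{-1}$ fixes each $I_i(\Lambda)g^{-j}$ pointwise. So it is a product $\beta_{r,0}\cdots\beta_{r,k}$, where $\beta_{r,l}\in\st P$ is supported in $U_l$.

Choose $\mu$ satisfying~(\ref{small}) with $\eta=\varepsilon/m^{k-1}$. For a member $t$ of $\mu$ let $Z(t)=\{c_l\bar t\mid0<l<k\}$, and let $Z$ be the union of these sets. Each $z\in Z$ belongs to exactly one $D_l$. For this $l$, translation by $z-c_l$ carries $U_l$ to a neighbourhood $V_z$ of $z$. It conjugates $\beta_{r,l}$ to an element $\gamma_{r,z}$ supported in $V_z$. The sets $U_0$, $U_k$ and $V_z$ $(z\in Z)$ are pairwise disjoint. As $\bar t$ is a translation near each $c_l$,
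\begin{equation}
\label{comm}
\beta_r\bar t=\bar t\,\beta_{r,0}\beta_{r,k}\prod_{z\in Z(t)}\gamma_{r,z}.
\end{equation}

Choose $t\sim\mu$ and, independently, a uniformly random map $\omega\colon Z\to\{1,\ldots,m\}$. Let $\nu$ be the distribution of
$$
v(t,\omega)=\theta^{-1}\,\bar t\,\Bigl(\prod_{z\in Z\setminus Z(t)}\gamma_{\omega(z),z}\Bigr)\theta.
$$
This element fixes $B_0$ and $B_k$ pointwise. For $0<l<k$ it maps $B_l$ onto $V_z\theta$, where $z=c_l\bar t$, by a map that depends only on $z$. This proves (S1).

Now let $HSx\subset\st\,\Omega$, and put
$$
\xi_{r,\omega}=\beta_{r,0}\beta_{r,k}\Bigl(\prod_{z\in Z}\gamma_{\omega(z),z}\Bigr)\theta x.
$$
By~(\ref{comm}),
\begin{equation}
\label{key}
g^jh_rv(t,\omega)x=\bar t\,\xi_{r,\omega'},
\end{equation}
where $\omega'$ equals $r$ on $Z(t)$ and agrees with $\omega$ elsewhere.

We check that $t\xi_{r,\omega}\in\st\,\Omega$ for all $t,r,\omega$. Since $HS\subset Q$, all elements of $g^jHSx$ have the same slope at $0$. So they lie in $g^e\,\st\,\Omega_0$ for a single $e\in\st\,\mathbb Z$. On each $U_l$, the element $\bar t\xi_{r,\omega}$ agrees with one of them, namely $g^jh_{r'}v(t,\omega)x$. Here $r'=r$ if $l=0$ or $l=k$, and $r'=\omega(c_l\bar t)$ otherwise. Membership in $g^e\,\st\,\Omega_0$ is checked separately near each $c_l$, so $\bar t\xi_{r,\omega}$ belongs to this set. Hence $t\xi_{r,\omega}\in\st\,\Omega$.

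Inequality~(\ref{small}), read in the ultrapower, now gives $\E_t\delta(t\xi_{r,\omega})\le\eta$ for all $r,\omega$. Also $j+e(t)\in\Lambda$, so~(\ref{key}) gives $\Phi(h_rv(t,\omega)x)\le\delta(t\xi_{r,\omega'})$. For fixed $t$, the map $\omega'$ is uniformly distributed on a fraction $m^{1-k}$ of all maps. Since $\delta\ge0$,
$$
\E_{v\sim\nu}\Phi(h_rvx)\le m^{k-1}\,\E_\omega\E_t\,\delta(t\xi_{r,\omega})\le m^{k-1}\eta=\varepsilon.
$$
This proves (S2). \eop

\begin{lm}
\label{glue}
Let $(H,\Lambda)$ be a configuration, let $H=H_1\sqcup H_2$, and let $\Lambda_1,\Lambda_2\subset\Lambda$ be disjoint windows. Suppose that $\nu_1$, with set of members $S_1$, solves $(H_1,\Lambda_1)$. Then $(H_2S_1,\Lambda_2)$ is a configuration. If $\nu_2$ solves it, then $\nu_1\nu_2$ solves $(H,\Lambda)$.
\end{lm}

\prf Let $\cal B$ consist of the gaps of $(H,\Lambda)$ and the distinct segments of $(H_2,\Lambda_2)$. These intervals are pairwise disjoint. They miss the segments of $(H_1,\Lambda_1)$, because $H$ is rigid and $I_i(\Lambda_1)\cap I_i(\Lambda_2)=\emptyset$. Hence $S_1$ is rigid on $\cal B$. Together with the rigidity of $H_2$, this shows that $(H_2S_1,\Lambda_2)$ is a configuration.

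It also shows that the distinct images under $S_1$ of the gaps of $(H,\Lambda)$ are pairwise disjoint and miss the segments of $(H_2S_1,\Lambda_2)$. So the set $S_2$ of members of $\nu_2$ is rigid on these images, and $S_1S_2$ is rigid on the gaps of $(H,\Lambda)$. The outer gaps of $(H,\Lambda)$ lie in outer gaps at both stages, so they are fixed pointwise. This is (S1).

Let $HS_1S_2x\subset\st\,\Omega$. For $h\in H_1$, fix $v_2\in S_2$ and apply (S2) for $\nu_1$ to $h$ and $v_2x$. For $h\in H_2$, fix $v_1\in S_1$ and apply (S2) for $\nu_2$ to $hv_1$ and $x$. Averaging over the fixed element gives (S2) for $\nu_1\nu_2$. \eop

\begin{lm}
\label{induct}
Every configuration is solvable.
\end{lm}

\prf We call an application of Lemma~\ref{glue} {\em removing} $H_1$, and call $H_2$ the {\em rest}. By (S1), removal has the following effect. A segment of the rest lying in an outer gap of $(H_1,\Lambda_1)$ does not move. Any other gap is replaced by finitely many disjoint copies, each carrying a copy of the segments that were in it.

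Let $\sigma_i=1$ if $g$ moves the points of $(c_{i-1},c_i)$ to the right, and $\sigma_i=-1$ otherwise. An $i$-segment common to $H_1$ and the rest splits in two when we pass to $\Lambda_1,\Lambda_2$. By ordering these windows suitably, we can put the $i$-segment of the rest on either side of that of $H_1$. For a common $i'$-segment, the rest then gets the same side if $\sigma_{i'}=\sigma_i$, and the opposite side otherwise.

Write $\Pi(i_1,\ldots,i_n)$ for the assertion that every configuration with a single $i$-segment for each listed $i$ is solvable. Lemma~\ref{base} is $\Pi(1,\ldots,k)$. In each step below, the case $m=1$ of the induction is the hypothesis of the step or Lemma~\ref{base}.
\vspace{1ex}

{\em Step 1. $\Pi(1)$ implies the lemma.} Use induction on the number $m$ of $1$-segments. Remove the elements with the rightmost $1$-segment. The other $1$-segments lie in the left outer gap, so the new configuration has $m-1$ of them.
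\vspace{1ex}

{\em Step 2. For $k\ge2$, $\Pi(1,k)$ implies $\Pi(1)$.} Use induction on the number $m$ of $k$-segments. Remove the elements with the leftmost $k$-segment, putting the $1$-segment of the rest on the left. That segment and the other $m-1$ $k$-segments lie in outer gaps and do not move, so the induction hypothesis applies.
\vspace{1ex}

This settles $k\le2$. From now on $k=3$.
\vspace{1ex}

{\em Step 3. If $\sigma_1=\sigma_3$, then $\Pi(1,3)$ holds.} Use induction on the number $m$ of $2$-segments. Remove the elements with the rightmost $2$-segment, putting both the $1$-segment and the $3$-segment of the rest on the right. The $3$-segment of the rest lies in an outer gap. Its $1$-segment and all its $2$-segments lie in a single gap, whose copies we call {\em clusters}.

The new configuration has one $3$-segment. Each cluster contains one $1$-segment and $m-1$ $2$-segments, and the first two segments of any element lie in the same cluster. The elements belonging to one cluster therefore form a solvable configuration, by induction.

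Remove the elements of the rightmost cluster, putting the $3$-segment of the rest on the right. The other clusters lie in the left outer gap, and the $3$-segment lies in the right one. We obtain a configuration of the same kind with one cluster fewer. Repeating this removes all clusters.
\vspace{1ex}

{\em Step 4. If $\sigma_2\ne\sigma_3$, then $\Pi(2,3)$ holds.} Use induction on the number $m$ of $1$-segments. Remove the elements with the leftmost $1$-segment, putting the $2$-segment of the rest on the left and its $3$-segment on the right. The $1$-segments and the $2$-segment of the rest lie in a single gap. We obtain one $3$-segment and finitely many clusters, each with $m-1$ $1$-segments and one $2$-segment. Remove them from right to left exactly as in Step 3.
\vspace{1ex}

{\em Step 5. $\Pi(2,3)$ implies $\Pi(2)$.} Use induction on the number $m$ of $3$-segments, with no restriction on the $1$-segments. Remove the elements with the rightmost $3$-segment, putting the $2$-segment of the rest on the right. The interval between the $2$-segment and the $3$-segment of the removed elements is a gap. It contains the $2$-segment and all $3$-segments of the rest. Its copies are clusters, each with one $2$-segment and $m-1$ $3$-segments.

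By induction we can remove the elements of the leftmost cluster. All their segments lie in that cluster or to its left. So the other clusters lie in the right outer gap and do not move. The number of $1$-segments may grow, which the induction hypothesis allows. Continue from left to right.
\vspace{1ex}

{\em Step 6. $\Pi(2)$ implies $\Pi(1)$.} Use induction on the number $m$ of $2$-segments, with no restriction on the $3$-segments. Remove the elements with the rightmost $2$-segment, putting the $1$-segment of the rest on the right. The $1$-segment and the $2$-segments of the rest lie in a single gap. Its copies are clusters with one $1$-segment and $m-1$ $2$-segments. Remove them from right to left, using the induction hypothesis. At each stage the remaining clusters lie in the left outer gap and do not move.
\vspace{1ex}

If $\sigma_1=\sigma_3$, apply Steps 3, 2, 1. If $\sigma_2\ne\sigma_3$, apply Steps 4, 5, 6, 1. In the remaining case $\sigma_1\ne\sigma_2$. Then Steps 4 and 5, with left and right interchanged, give $\Pi(1,2)$ and $\Pi(2)$. Steps 6 and 1 finish the argument. \eop

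{\bf Proof of Proposition~\ref{return}.} Let $H\subset\Omega_0$ be finite and let $\Lambda=[N,2N]$. Each $I_i(\Lambda)$ is infinitely close to one of the points $c_l$, and contains none of them. For $h,h'\in H$, an equality $c_lh=c_{l'}h'$ forces $l=l'$, since the sets $D_l$ are disjoint subsets of $(0,1)$. In that case $h$ and $h'$ are the same translation near $c_l$. It follows that $(H,\Lambda)$ is a configuration, and that every point $c_lh$ with $0<l<k$ is interior to a gap.

By Lemma~\ref{induct}, this configuration has a solution $\nu$. Let $S$ be its set of members. By (S1), if $c_lhv=c_{l'}h'v'$ with $0<l,l'<k$ and $v,v'\in S$, then $l=l'$ and the elements $hv$, $h'v'$ agree near $c_l$.

So the condition $HSw\subset\st\,\Omega_0$ on an element $w\in Q$ makes consistent demands at finitely many distinct interior points. At each of them it prescribes the two one-sided slopes of $w$ and a set $\st D_l$ that must contain the image. In $P$ such demands can always be met, because the sets $D_l$ are dense. Hence they can be met in $\st P$.

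Replace each member $v$ of $\nu$ by $vw$. By (S2), the conclusion of the proposition now holds in the ultrapower for our infinitely large $N$. The weights are fixed, so this is a first-order statement about $N$ and the finitely many members of $\nu$. By \L o\'s's theorem it holds in almost all coordinates, and therefore for arbitrarily large ordinary $N$. \eop

\end{document}
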